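\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}

\title[The limiting density of $m$-sum-free sets]
  {The limiting density of $m$-sum-free sets \\ modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that the largest density of a subset of $\Zp$ free of solutions of
$x+y=mz$ tends to an absolute constant $\delta$ as first $p$ and then $m$
grows, and we give a variational formula for this constant. The formula yields
$0.126<\delta\le3/13$. Thus, Schoen's construction, of density $1/8$, is not
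asymptotically optimal, and for large $m$ the upper bound $1/3.1955$ of
Candela, Gonz\'alez-S\'anchez, and Grynkiewicz can be brought below $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $m$ an integer, or a residue modulo $p$. A set
$A\subseteq\Zp$ is called \emph{$m$-sum-free} if the equation $x+y=mz$ has no
solutions with $x,y,z\in A$. We denote by $d(m,p)$ the largest density $|A|/p$
of such a set. For $m=1$ we get the classical sum-free sets, and $d(1,p)$ tends
to $1/3$ by the Cauchy-Davenport inequality; for $m=2$ every non-empty set
contains a solution.

For each fixed $m\ge3$ the limit $d_m:=\lim_{p\to\infty}d(m,p)$ exists by a
theorem of Candela and Sisask \cite{b:cs}, but its value is not known for any
such $m$; see the recent paper \cite{b:ho}. Candela and de Roton \cite{b:cr}
proved that $d_m\le1/3.0001$. The best published estimates that we know of are
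those of Candela, Gonz\'alez-S\'anchez, and Grynkiewicz \cite{b:cgg}:
  $$ 1/8\le d_m\le 1/3.1955. $$

The lower bound here follows an idea of Schoen. In essence, one takes an
interval $I$ of length $p/4$ and retains those $z\in I$ for which
$mz\notin I+I$. The upper bounds rest on versions of Freiman's
$(3k-4)$-theorem, applied with the help of the inequality $|A+A|\le p-|A|$.
This inequality forces $|A+A|<3|A|$ only if $|A|>p/4$, so that $1/4$ is the
natural limit of that approach. It has remained open whether $d_m$ converges as
$m$ grows, and whether Schoen's construction is asymptotically best possible.
We answer both questions, and pass below $1/4$.

Our result applies to all but boundedly many multipliers modulo $p$. For an
integer $H\ge1$, we say that $m$ is \emph{$H$-generic} modulo $p$ if
$P(m)\not\equiv0\pmod p$ for every non-zero polynomial $P\in\Z[t]$ of degree at
most $H$ with all coefficients in $[-H,H]$. This requires $p>H$, and then at
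most $H(2H+1)^{H+1}$ residues fail to be $H$-generic. A fixed integer $m>H$ is
not a root of any of these polynomials, hence it is $H$-generic modulo all
sufficiently large primes.

Let $n\ge1$, and index the coordinates of the cube $[0,1]^{n+1}$ by
$0,\ldots,n$. A subset $D$ of the cube is a \emph{down-set} if, along with each
of its points, it contains all coordinate-wise smaller points of the cube. We
call a down-set $D$ \emph{admissible} if there are no $x,y,z\in D$ satisfying
\begin{equation}\label{e:adm}
  x_i+y_i+z_{i+1}\ge1\quad\text{for all}\ i\in[0,n-1].
\end{equation}
Let $\delta$ denote the supremum of the volumes of admissible down-sets, taken
over all dimensions. Our main result is

\begin{theorem}\label{t:main}
For every $\eps>0$ there exists $H$ such that $|d(m,p)-\delta|<\eps$ whenever
$p$ is a prime and $m$ is $H$-generic modulo $p$. In particular,
$\lim_{m\to\infty}d_m=\delta$. Moreover,
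  $$ \frac18<\frac{1021}{8100}\le\delta\le\frac3{13}<\frac14. $$
\end{theorem}

The proof models an $m$-sum-free set, by means of its large Fourier
coefficients, on a torus where multiplication by $m$ acts as a shift of the
coordinates. For this we use a limit construction of the kind developed by
Szegedy \cite{b:sz}. The model is then turned into a down-set by compressions,
a standard tool for sumsets (see \cite{b:bl}); compressions in the presence of
a shift were used by Conlon and Lim \cite{b:cl} to study sums of transcendental
dilates. For the upper bound we reveal the coordinates one at a time, and stop
when the largest conditional density of the set first exceeds $3/5$.

We have not determined the numerical value of $\delta$, and we do not expect
either of our two bounds for it to be sharp. Since the proof uses compactness,
it gives no explicit value of $H$, and it says nothing about small multipliers
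such as $m=3$.

\section{Some lemmas}\label{s:lemmas}

We write $\T:=\R/\Z$, and denote by $\|x\|$ the distance from $x\in\T$ to zero.
The Haar probability measure of a compact abelian group is denoted by $\mu$.
Measurable sets $E_1,E_2,E_3$ in such a group are said to form a \emph{null
triple} if
  $$ (\mu\times\mu)\{(x,y)\in E_1\times E_2\colon x+y\in E_3\}=0. $$
This property is not affected by changing the sets on sets of measure zero, and
so we can assume them to be Borel.

The only addition theorem we need is that of Macbeath \cite{b:m}, later
extended by Kneser \cite{b:k}: if $X,Y\subseteq\T^r$ are compact and non-empty,
then $\mu(X+Y)\ge\min\{\mu(X)+\mu(Y),1\}$. We use it in the following form.

\begin{lemma}\label{l:mac}
If $r\ge1$ and $E_1,E_2,E_3\subseteq\T^r$ are sets of positive measure forming
a null triple, then $\mu(E_1)+\mu(E_2)+\mu(E_3)\le1$.
\end{lemma}

\begin{proof}
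Let $E_i^*$ be the set of density points of $E_i$, so that
$\mu(E_i^*)=\mu(E_i)$. If we had $x\in E_1^*$, $y\in E_2^*$, and
$x+y\in E_3^*$, then most of the pairs $(x',y')$ in a small cube centered at
$(x,y)$ would satisfy $x'\in E_1$, $y'\in E_2$, and $x'+y'\in E_3$. Hence
$E_1^*+E_2^*$ is disjoint from $E_3^*$. It remains to apply Macbeath's theorem
to compact subsets of $E_1^*$ and $E_2^*$ of nearly full measure.
\end{proof}

Given a set $B\subseteq\T^{n+1}$, we index the coordinates of $\T^{n+2}$ by
$-1,0,\ldots,n$ and let
\begin{align*}
  B^+ &:= \{w\in\T^{n+2}\colon (w_0,\ldots,w_n)\in B\}, \\
  B^- &:= \{w\in\T^{n+2}\colon (w_{-1},\ldots,w_{n-1})\in B\}.
\end{align*}
We say that $B$ is \emph{free} if $B^+,B^+,B^-$ is a null triple. This is
certainly the case if $B$ is measurable and there are no $x,y,z\in B$ with
\begin{equation}\label{e:shift}
  x_i+y_i=z_{i+1}\quad\text{for all}\ i\in[0,n-1].
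\end{equation}

The next two lemmas show that $\delta$ is also the supremum of the measures of
free sets. We notice that the boundary of a down-set has measure zero, since
inside the open cube it meets every line parallel to the main diagonal in at
most one point.

\begin{lemma}\label{l:unfold}
If $D\subseteq[0,1]^{n+1}$ is an admissible down-set, then the set
  $$ B(D):=\{x\in\T^{n+1}\colon
                     (2\|x_0-1/2\|,\ldots,2\|x_n-1/2\|)\in D\} $$
is Jordan measurable, has measure $\vol D$, and contains no solutions of
\eqref{e:shift}.
\end{lemma}

\begin{proof}
The map $x\mapsto2\|x-1/2\|$ from $\T$ onto $[0,1]$ is piecewise linear and
preserves measure, which gives the first two assertions. If $x_i+y_i=z_{i+1}$,
then by the triangle inequality
  $$ \|x_i-1/2\|+\|y_i-1/2\|+\|z_{i+1}-1/2\|\ge1/2. $$
Thus, a solution of \eqref{e:shift} in $B(D)$ would yield a solution of
\eqref{e:adm} in $D$.
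\end{proof}

\begin{lemma}\label{l:compress}
For every free set $B\subseteq\T^{n+1}$ there is an admissible down-set
$D\subseteq[0,1]^{n+1}$ with $\vol D=\mu(B)$.
\end{lemma}

\begin{proof}
Consider a Borel subset of a product of copies of $\T$ and $[0,1]$, the $i$th
factor being $\T$. To \emph{compress} it in the $i$th coordinate means to
replace this factor by $[0,1]$, and each fiber of the set in the $i$th
direction by the interval $[0,\lambda)$, where $\lambda$ is the measure of the
fiber. Compression preserves measure. If a set is closed under decreasing some
other coordinate, then so is its compression. Therefore, compressing $B$ in the
coordinates $0,1,\ldots,n$, in this order, we obtain a down-set $D_0$ of volume
$\mu(B)$.

Now compress each of the three sets $B^+,B^+,B^-$ in the coordinates
$-1,0,\ldots,n$, in this order. We claim that once the coordinates up to $k$
are compressed, the triples $(x,y,z)$ from the three current sets satisfying
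\begin{equation}\label{e:mixed}
  x_i+y_i+z_i>1\ \text{ for } i\le k, \qquad
  x_i+y_i=z_i\ \text{ for } i>k
\end{equation}
form a set of measure zero. Here the measure is the product of the Lebesgue
measures in $(x_i,y_i,z_i)$ for $i\le k$, and the Haar measures in $(x_i,y_i)$
for $i>k$. For $k=-2$ the claim just says that $B$ is free. To pass from $k-1$
to $k$, fix all coordinates other than the $k$th, subject to the corresponding
conditions in \eqref{e:mixed}. By Fubini's theorem, for almost every such
choice the three fibers in the $k$th direction form a null triple in $\T$. By
Lemma~\ref{l:mac}, either one of the compressed fibers is empty, or their
lengths add up to at most $1$. In both cases $x_k+y_k+z_k>1$ is impossible, and
the claim follows.

As the shift preserves the order of the coordinates, the process ends with the
sets $[0,1)\times D_0$, $[0,1)\times D_0$, and $D_0\times[0,1)$. Let
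  $$ D:=\{x\in[0,1]^{n+1}\colon
             x+(\eta,\ldots,\eta)\in D_0\ \text{for some}\ \eta>0\}. $$
This is a down-set which lies in $D_0$ and contains its interior, whence
$\vol D=\mu(B)$. Suppose that $x,y,z\in D$ satisfy \eqref{e:adm}. Slightly
increasing all coordinates, we get a set of positive measure of triples from
$D_0$ which have positive coordinates and satisfy \eqref{e:adm} with strict
inequalities. Choosing the three additional coordinates from $[0,1)$ close
enough to $1$, we obtain a contradiction with the case $k=n$ of the claim.
Hence $D$ is admissible.
\end{proof}

Our next lemma provides the passage from residues to tori.

\begin{lemma}\label{l:limit}
Suppose that for every $k\ge1$ we are given a prime $p_k$, a residue $m_k$
which is $k$-generic modulo $p_k$, and an $m_k$-sum-free set
$A_k\subseteq\Z/p_k\Z$. If $|A_k|/p_k\to a$, then for every $\eps>0$ there is a
free set of measure greater than $a-\eps$.
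\end{lemma}

\begin{proof}
We can assume that $a>0$. For $\xi\in\Z/p_k\Z$ let
  $$ c_k(\xi):=\frac1{p_k}\sum_{x\in A_k}e^{-2\pi i\xi x/p_k}. $$
Then $\sum_\xi|c_k(\xi)|^2\le1$, and since $A_k$ is $m_k$-sum-free,
\begin{equation}\label{e:count}
  \sum_\xi c_k(\xi)^2\,c_k(-m_k\xi)=0.
\end{equation}
List the residues as $\xi_{k,1},\ldots,\xi_{k,p_k}$ in order of non-increasing
$|c_k(\xi)|$, so that $|c_k(\xi_{k,j})|\le j^{-1/2}$ for $j\le p_k$, and put
$\xi_{k,j}:=0$ for $j>p_k$. Let $F$ be the free $\Z[t,t^{-1}]$-module with the
basis $e_1,e_2,\ldots$, and define the additive homomorphisms
$\pi_k\colon F\to\Z/p_k\Z$ by $\pi_k(t^le_j):=m_k^l\xi_{k,j}$. As $F$ is
countable, passing to a subsequence we can assume that for every $\gamma\in F$
the limit
  $$ c(\gamma):=\lim_{k\to\infty}c_k(\pi_k(\gamma)) $$
exists, and that $\pi_k(\gamma)$ is either zero for all large $k$, or non-zero
for all large $k$. The elements of the former kind make up a submodule. Denote
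by $\Gamma$ the quotient of $F$ by this submodule, and regard $c$ as a function
on $\Gamma$. Distinct elements of $\Gamma$ have eventually distinct images
under $\pi_k$, so $\sum_{\gamma\in\Gamma}|c(\gamma)|^2\le1$. If $P\in\Z[t]$ is
non-zero, then $P(m_k)$ is invertible modulo $p_k$ for all large $k$;
consequently, $\Gamma$ is a torsion-free $\Z[t,t^{-1}]$-module.

Since $p_k\to\infty$, the elements $e_j$ are distinct in $\Gamma$, and we have
$|c(\gamma)|\le K^{-1/2}$ for $\gamma\notin\{e_1,\ldots,e_K\}$. By the
Cauchy-Schwarz inequality, the terms of \eqref{e:count} with
$\xi\notin\{\xi_{k,1},\ldots,\xi_{k,K}\}$ contribute at most $K^{-1/2}$ in
absolute value, and the same holds for the analogous sum over $\Gamma$. Letting
first $k$ and then $K$ grow we get
\begin{equation}\label{e:countlim}
  \sum_{\gamma\in\Gamma}c(\gamma)^2\,c(-t\gamma)=0.
\end{equation}

Let $G$ be the compact group dual to the discrete group $\Gamma$, and let
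$f\in L^2(G)$ be the function with the Fourier coefficients $c(\gamma)$. Given
a trigonometric polynomial $v$ on $G$, replace each of its characters $\gamma$
by the character of $\Z/p_k\Z$ of frequency $\pi_k(\gamma)$ to obtain a
function $v_k$. Then
  $$ \int_G f|v|^2=\lim_{k\to\infty}\frac1{p_k}\sum_{x\in A_k}|v_k(x)|^2,
     \qquad
     \int_G|v|^2=\lim_{k\to\infty}\frac1{p_k}\sum_{x\in\Z/p_k\Z}|v_k(x)|^2. $$
It follows that $0\le\int fh\le\int h$ for every continuous function $h\ge0$,
and therefore $0\le f\le1$ almost everywhere. Hence the set $S:=\{f>0\}$ has
measure at least $\int f=c(0)=a$. Define the automorphism $\sigma$ of $G$ by
$\gamma(\sigma z):=(t\gamma)(z)$. The left-hand side of \eqref{e:countlim} is
equal to $\iint f(x)f(\sigma z-x)f(z)\,dx\,dz$, and so $S,S,\sigma S$ is a null
triple.

We now reduce to finitely many dimensions. For a finitely generated subgroup
$\Lambda\le\Gamma$, let $q\colon G\to\widehat\Lambda$ be the restriction map.
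Let $g$ and $g'$ be the functions on $\widehat\Lambda$ giving the densities of
$S$ and of $\sigma S$ in the fibers of $q$, and put $E:=\{g>2/3\}$ and
$E':=\{g'>2/3\}$. If $x$ and $y$ are chosen independently and uniformly from
two fibers of $q$, then $x+y$ is uniformly distributed in its fiber; thus, with
probability at least $g(qx)+g(qy)+g'(qx+qy)-2$ we have $x,y\in S$ and
$x+y\in\sigma S$. This shows that $E,E,E'$ is a null triple. By the martingale
convergence theorem, we can choose $\Lambda\ne\{0\}$ so that $q^{-1}E$ and
$q^{-1}E'$ differ from $S$ and $\sigma S$, respectively, by sets of measure
smaller than $\eps/2$. Then
\begin{equation}\label{e:large}
  \mu\{z\in G\colon qz\in E,\ q\sigma z\in E'\}>a-\eps.
\end{equation}

Being torsion-free, $\Gamma$ embeds into a vector space over $\Q(t)$. Clearing
denominators, we find a basis $b_0,\ldots,b_{r-1}$ of the span of $\Lambda$ and
an integer $N\ge2$ such that the coordinates of all elements of $\Lambda$ are
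polynomials from $\Z[t]$ of degree at most $N-2$. The $\Q(t)$-linear map
defined by $b_j\mapsto t^{jN}$ is then injective on $\Lambda+t\Lambda$. With
$n:=rN-1$, it takes $\Lambda$ and $\Lambda+t\Lambda$ to integer polynomials of
degree at most $n-1$ and $n$, respectively. Identifying $t^i$ with the $i$th
coordinate character of a torus and dualizing, we obtain surjective
homomorphisms $\rho\colon\T^n\to\widehat\Lambda$ and
$\T^{n+1}\to\widehat{\Lambda+t\Lambda}$. Consequently, for $x$ uniformly
distributed in $\T^{n+1}$ and $z$ uniformly distributed in $G$, the pairs
  $$ \big(\rho(x_0,\ldots,x_{n-1}),\,\rho(x_1,\ldots,x_n)\big)
                                    \quad\text{and}\quad (qz,q\sigma z) $$
have the same distribution: both distributions are images of the Haar measure
of $\widehat{\Lambda+t\Lambda}$ under one and the same map. By \eqref{e:large},
the set
  $$ B:=\{x\in\T^{n+1}\colon
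               \rho(x_0,\ldots,x_{n-1})\in E,\ \rho(x_1,\ldots,x_n)\in E'\} $$
has measure greater than $a-\eps$. Finally, the surjective homomorphism
$w\mapsto\rho(w_0,\ldots,w_{n-1})$ maps $B^+$ into $E$ and $B^-$ into $E'$, and
therefore $B$ is free.
\end{proof}

The last lemma reduces the upper bound for $\delta$ to a problem about two
monotonic functions of one variable.

\begin{lemma}\label{l:levels}
Suppose that there is a free set of measure $a>0$. Then there exist real
numbers $0<M\le3/5<M'\le1$ and non-increasing functions
$\phi,\psi\colon[0,1]\to[0,1]$, vanishing on $[M,1]$ and $[M',1]$ respectively,
such that $\int_0^1\phi=\int_0^1\psi=a$ and
\begin{equation}\label{e:key}
  \phi(s)+\phi(s')+\psi(u)\le1
\end{equation}
whenever $s,s'\in[0,M)$ and $u\in[0,M')$ satisfy $s+s'+u\ge1$.
\end{lemma}

\begin{proof}
Let $B\subseteq\T^{n+1}$ be free with $\mu(B)=a$; by Lemma~\ref{l:mac} we have
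$a\le1/3$. For $j\in[0,n+1]$ let $g_j(x_0,\ldots,x_{j-1})$ be the integral of
the indicator function of $B$ over the remaining coordinates, and let $M_j$ be
the essential supremum of $g_j$. Since $M_0=a$ and $M_{n+1}=1$, there is
$j\in[0,n]$ with $M_j\le3/5<M_{j+1}$. We set
  $$ M:=M_j,\quad M':=M_{j+1},\quad
     \phi(s):=\mu\{g_j>s\},\quad \psi(u):=\mu\{g_{j+1}>u\}, $$
so that only \eqref{e:key} has to be verified.

Write $\T^{n+2}$ as the product of two tori, the first with the coordinates
$-1,\ldots,j-1$ and the second with the coordinates $j,\ldots,n$. The fibers of
$B^+$ and $B^-$ over a point $w$ of the first torus have measures
  $$ g^+(w):=g_j(w_0,\ldots,w_{j-1})\quad\text{and}\quad
     g^-(w):=g_{j+1}(w_{-1},\ldots,w_{j-1}). $$
For almost all pairs $(w,w')$, the fibers of $B^+$ over $w$ and $w'$ and the
fiber of $B^-$ over $w+w'$ form a null triple. By Lemma~\ref{l:mac}, for such a
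pair the inequalities $g^+(w)>s$, $g^+(w')>s'$, and $g^-(w+w')>u$ cannot hold
simultaneously. This means that $\{g^+>s\}$, $\{g^+>s'\}$, $\{g^->u\}$ is a
null triple in the first torus. These three sets have positive measures
$\phi(s)$, $\phi(s')$, and $\psi(u)$, and a second application of
Lemma~\ref{l:mac} gives \eqref{e:key}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We begin with the convergence.

\begin{claim}\label{c:conv}
For every $\eps>0$ there exists $H$ such that $|d(m,p)-\delta|<\eps$ whenever
$m$ is $H$-generic modulo $p$.
\end{claim}

\begin{proof}
If this is false, then there are primes $p_k$ and residues $m_k$, with $m_k$
being $k$-generic modulo $p_k$, such that $d(m_k,p_k)$ converges to a limit
$a\ne\delta$. Lemmas \ref{l:limit} and \ref{l:compress} show that
$a\le\delta$.

On the other hand, let $D\subseteq[0,1]^{n+1}$ be an admissible down-set. By
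Lemma~\ref{l:unfold}, the set
  $$ A_k:=\Big\{x\in\Z/p_k\Z\colon
      \Big(\frac x{p_k},\frac{m_kx}{p_k},\ldots,\frac{m_k^nx}{p_k}\Big)
                                                          \in B(D)\Big\} $$
is $m_k$-sum-free, as a solution of $x+y=m_kz$ gives a solution of
\eqref{e:shift}. For every non-zero integer vector $(h_0,\ldots,h_n)$ and all
large $k$ we have $\sum h_im_k^i\not\equiv0\pmod{p_k}$. By Weyl's criterion,
the $p_k$ points appearing in the definition of $A_k$ become equidistributed in
$\T^{n+1}$ as $k$ grows, and so $|A_k|/p_k\to\vol D$. Hence $a\ge\delta$, a
contradiction.
\end{proof}

In our terms, Schoen's construction corresponds to the rectangle
$[0,1/4)\times[0,1/2)$. We improve on it by adding a third coordinate and
tilting the two faces.

\begin{claim}\label{c:lower}
We have $\delta\ge1021/8100$.
\end{claim}

\begin{proof}
Consider the down-set
  $$ D:=\{x\in[0,1]^3\colon 3x_0+x_1<11/10,\ 3x_1+x_2<9/5\}. $$
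For any $x,y,z\in D$ we have
  $$ 3(x_0+y_0+z_1)+(x_1+y_1+z_2)<2\cdot\frac{11}{10}+\frac95=4, $$
so that \eqref{e:adm} fails, and $D$ is admissible. Integrating over $s=x_1$ we
find
\begin{align*}
  \vol D
    &=\frac13\int_0^{4/15}\Big(\frac{11}{10}-s\Big)\,ds
      +\frac13\int_{4/15}^{3/5}\Big(\frac{11}{10}-s\Big)
                                               \Big(\frac95-3s\Big)\,ds \\
    &=\frac{58}{675}+\frac{13}{324}=\frac{1021}{8100}. \qedhere
\end{align*}
\end{proof}

It remains to show that $\delta\le3/13$. Assume the opposite. Then, by
Lemma~\ref{l:unfold}, there is a free set of measure
\begin{equation}\label{e:assume}
  a>3/13.
\end{equation}
Let $M,M',\phi$, and $\psi$ be as in Lemma~\ref{l:levels}, and put
  $$ b:=1-M'\in[0,2/5),\qquad
     \Phi(c):=\int_0^c\Big(\phi(s)-\frac12\Big)\,ds\quad(0\le c\le1). $$
Since $\phi$ is non-increasing, $\Phi$ is concave.

\begin{claim}\label{c:half}
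We have $\Phi(c)\le0$ for all $c\in[b,1]$.
\end{claim}

\begin{proof}
By continuity, we can assume that $c>b$. It suffices to show that
$\phi(s)+\phi(c-s)\le1$ for all $s\in[0,c]$. If both $s$ and $c-s$ are smaller
than $M$, then this follows from \eqref{e:key} with $u=1-c$. Otherwise, one of
the two summands vanishes.
\end{proof}

Applying Claim~\ref{c:half} with $c=\max\{M,2/5\}$ we get
$a\le\max\{M/2,1/5\}$. In view of \eqref{e:assume}, this shows that $M>6/13$,
and that the quantity $\Delta:=-\Phi(M)=M/2-a$ satisfies
\begin{equation}\label{e:Delta}
  0\le\Delta<\frac12\Big(M-\frac6{13}\Big).
\end{equation}
In particular, $b<M$. Denote by $-\theta$ the slope of the chord of $\Phi$ over
the interval $[b,M]$. As $\Phi(b)\le0$, we have
\begin{equation}\label{e:theta}
  \theta=\frac{\Phi(b)-\Phi(M)}{M-b}\le\frac\Delta{M-b}.
\end{equation}
We reach a contradiction by integrating \eqref{e:key} along a line segment, the
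choice of which depends on the size of $M$.

\subsection*{Case I: $M\le1/2$}
For $s\in(b/2,M)$ we have $1-2s\in[0,M')$, and \eqref{e:key} gives
$2\phi(s)+\psi(1-2s)\le1$. Integrating, we obtain
  $$ \int_{1-2M}^{M'}\psi(u)\,du\le4\big(\Phi(b/2)-\Phi(M)\big). $$
The left-hand side is at least $a-(1-2M)$, since $\psi\le1$. By concavity, the
chord of $\Phi$ over $[b/2,M]$ has slope at least $-\theta$. Using
\eqref{e:theta} and recalling that $b<2/5$, we conclude that
  $$ a-1+2M\le4\Delta\,\frac{M-b/2}{M-b}\le4\Delta\,\frac{M-1/5}{M-2/5}. $$
Along with \eqref{e:assume} and \eqref{e:Delta}, this yields
  $$ \Big(M-\frac5{13}\Big)\Big(M-\frac25\Big)
                              <\Big(M-\frac6{13}\Big)\Big(M-\frac15\Big), $$
which simplifies to $M>1/2$, contrary to the assumption.

\subsection*{Case II: $M>1/2$}
In this case $b<2/5\le1-M<M$. For $\lambda\in(0,1)$ the numbers
  $$ s:=\lambda(1-M),\qquad s':=b+\lambda(M-b),\qquad u:=(1-\lambda)M' $$
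add up to $1$ and lie in the ranges required in \eqref{e:key}. Integrating over
$\lambda$ we get
  $$ \frac{\Phi(1-M)}{1-M}-\theta+\frac a{1-b}\le0. $$
As $1-M$ lies between $b$ and $M$, concavity gives
$\Phi(1-M)\ge-\Delta+\theta(2M-1)$. Since $2-3M>0$, it now follows from
\eqref{e:theta} that
  $$ \frac a{1-b}\le\frac{\Delta+\theta(2-3M)}{1-M}
                            \le\frac\Delta{1-M}\cdot\frac{2-2M-b}{M-b}; $$
that is,
\begin{equation}\label{e:last}
  a\le\frac\Delta{1-M}\cdot\frac{(1-b)(2-2M-b)}{M-b}.
\end{equation}
In terms of $x=M-b$ the last fraction is $(x+1-M)(x+2-3M)/x$, which is a convex
function of $x>0$. Consequently, \eqref{e:last} remains valid with $b$ replaced
by one of the endpoints $0$ and $2/5$ of its range.

With $b$ replaced by $0$, it reads $a\le2\Delta/M=1-2a/M$. Hence
$a\le M/(M+2)\le3/13$, contradicting \eqref{e:assume}.

With $b$ replaced by $2/5$, it gives, by \eqref{e:assume} and \eqref{e:Delta},
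  $$ \frac3{13}\,(1-M)\Big(M-\frac25\Big)
                        <\frac35\Big(M-\frac6{13}\Big)\Big(\frac45-M\Big), $$
or equivalently, $40M^2-47M+14<0$. This is impossible, as the discriminant of
the last polynomial is $-31$. Thus $\delta\le3/13$, and the proof of the
theorem is complete.

\bigskip

\end{document}
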